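\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\St}{St}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Grp}{\mathbf{Grp}(\mathcal{C})}
\newcommand{\Gerbe}{\mathbf{Gerbe}}
\newcommand{\FGerbe}{\mathcal{F}\text{-}\mathbf{Gerbe}}
\newcommand{\LGerbe}{L\text{-}\mathbf{Gerbe}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Frames and the classification of gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A frame of a gerbe is a local object, together with an identification
of its automorphism sheaf with a member of a prescribed family $\F$ of
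sheaves of groups. The frames of a gerbe form a $2$-cocycle with values
in $\F$, and maps into this cocycle are given by the same data as maps
out of the Grothendieck construction. This observation gives a short
proof of Jardine's three classification theorems on an arbitrary small
site: for all gerbes, for gerbes locally equivalent to objects of $\F$,
and for gerbes with a fixed band.
\end{abstract}

\section*{Introduction}

Suppose that $\C$ is a small Grothendieck site. The sheaves of groups
on the sites $\C/U$, their isomorphisms, and the conjugations between
isomorphisms form a diagram $\Grp$ of large $2$-groupoids. A cocycle
with values in a subobject $\F$ of this diagram is a pair of maps
\begin{equation*}
\ast \xleftarrow{\simeq} A \xrightarrow{K} \F,
\end{equation*}
where $A$ is a locally contractible presheaf of $2$-groupoids. These
cocycles are the objects of a category $H(\ast,\F)$. Each of them has a
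Grothendieck construction $EK$, which is a gerbe, meaning a locally
non-empty and locally connected presheaf of groupoids.

Jardine proved in \cite{J1} that this construction classifies gerbes up
to local weak equivalence, in three senses. First, it induces a
bijection
\begin{equation*}
\pi_{0}H(\ast,\Grp) \cong \pi_{0}\Gerbe(\C).
\end{equation*}
Second, if $\F$ is a full subpresheaf of $\Grp$, there are bijections
\begin{equation*}
[\ast,B\F] \cong \pi_{0}H(\ast,\F) \cong \pi_{0}(\FGerbe),
\end{equation*}
where an $\F$-gerbe is one whose automorphism sheaves are locally
isomorphic to objects of $\F$. Third, if $F_{L}$ is the homotopy fibre
over a band $L$ of the map from $B\F$ to the nerve of the stack of
bands, then
\begin{equation*}
[\ast,F_{L}] \cong H^{2}(\C,L).
\end{equation*}
These are Theorem 20, Theorem 23 with Corollary 24, and Theorem 27 with
Corollary 28 of \cite{J1}. They are proved below, in the same
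generality, as Theorem \ref{thm all}, Theorem \ref{thm F} with
Corollary \ref{cor F}, and Theorem \ref{thm L} with Corollary
\ref{cor L}.

Gerbes, bands and the invariant $H^{2}(\C,L)$ are due to Giraud
\cite{Gi}, and Duskin \cite{D} studied them by means of internal
groupoids. The second statement is Breen's \cite{Br1}, \cite{Br2} when
$\F$ comes from a single sheaf of groups. That case also falls under
the general classification theorems for fibre bundles of Wendt \cite{W}
and of Nikolaus, Schreiber and Stevenson \cite{NSS}, which rest on
descent for homotopy colimits. Chapter 9 of \cite{J3} is a general
reference for the homotopy theoretic approach.

The proof in \cite{J1} inverts $E$ by means of the canonical cocycle of
a gerbe $G$, which sends an object $x$ to its automorphism sheaf
$\tilde{G}_{x}$. This cocycle has two defects. It is not functorial in
$G$, so that homotopies of cocycles have to be constructed. It need not
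take values in $\F$, so that $\F$ has to be enlarged, and one returns
to $\F$ by using the homotopy theory of presheaves of $2$-groupoids.
Both corrections must then be tracked through the stack of bands.

Both defects disappear if the objects $x$ are replaced by {\it frames}:
triples $(x,P,\theta)$ with $P$ in $\F$ and
$\theta: P \cong \tilde{G}_{x}$. The frames form a cocycle $\Fr(G)$
which takes values in $\F$ and is strictly functorial in $G$. Writing
$\tilde{G}$ for the result of sheafifying the morphisms of $G$, one has
\begin{equation}\label{eq main}
\hom(K,\Fr(G)) \cong \hom(EK,\tilde{G}),
\end{equation}
because the two sides are described by the same two equations (Lemma
\ref{lem adj}). All three theorems are read off from (\ref{eq main}).
No homotopy of cocycles is constructed, and no model structure for
presheaves of $2$-groupoids, homotopy colimit or hypercover is used.
The classification by cocycle categories needs only sheafification.
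To pass to the homotopy category we quote standard properties of the
nerve of a $2$-groupoid, and the description of morphisms of simplicial
presheaves by cocycles.

The construction $E$, the canonical cocycle and Lemma \ref{lem gerbe}
come from \cite{J1}; what is needed about them is proved here. Labelling
local objects by isomorphisms of their automorphism sheaves with a fixed
group is part of Breen's method \cite{Br2}, and the use of adjoint
functors to compare cocycles with torsors appears in
\cite[\S 2.4]{J2}. The contribution of this paper is to take all labels
at once and to prove (\ref{eq main}), for which we know no earlier
source.

Section 1 fixes the definitions. The two sides of (\ref{eq main}) are
computed in Sections 2 and 3, and Section 4 treats homotopy classes and
bands.

\tableofcontents

\section{Gerbes and $2$-groupoids}

A statement about sections over $U$ holds {\it locally} if it holds
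after restriction along each member of some covering sieve of $U$. A
{\it local isomorphism} is a presheaf map which induces an isomorphism
of associated sheaves. A {\it local weak equivalence} of simplicial
presheaves is a map which induces local isomorphisms on path components
and on homotopy groups at all local base points. For any category,
small or not, $\pi_{0}$ denotes its objects modulo finite zigzags of
morphisms.

Suppose that $G$ is a presheaf of groupoids. Objects $x,y$ of $G(U)$
have a presheaf of morphisms $G(x,y)$ on $\C/U$. We put
$G_{x} = G(x,x)$, and write $c_{a}: G_{x} \to G_{y}$ for conjugation by
$a: x \to y$. Let $\tilde{G}$ have the same objects as $G$, with
morphisms taken in the associated sheaf of groupoids. Then
$\tilde{G}(x,y)$ is the sheaf associated to $G(x,y)$, and
$G \to \tilde{G}$ is a natural local weak equivalence.

One says that $G$ is a {\it gerbe} if it locally has objects and any
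two objects of $G(U)$ are locally isomorphic. The category $\Gerbe(\C)$
consists of gerbes and local weak equivalences. Thus a map $u: G \to G'$
between gerbes is a morphism of this category exactly when all maps
$\tilde{u}: \tilde{G}_{x} \to \tilde{G}'_{u(x)}$ are isomorphisms.

All $2$-groupoids and their morphisms are strict. Write $A_{1}$ for the
groupoid of objects and $1$-cells of a $2$-groupoid $A$, and $BA$ for
the nerve of Moerdijk and Svensson \cite{MS}. This extends the nerve of
a groupoid, and is linked by natural weak equivalences to the diagonal
of the bisimplicial nerve used in \cite{J1} (see \cite{BC}). By
\cite[Prop.~2.1]{MS}, the components of $BA$ are those of $A_{1}$, and
\begin{equation*}
\pi_{1}(BA,i) = \pi_{0}A(i,i), \qquad \pi_{2}(BA,i) = \Aut(1_{i}),
\qquad \pi_{n}(BA,i) = 0 \quad (n \geq 3).
\end{equation*}
A presheaf of $2$-groupoids $A$ is therefore {\it locally contractible},
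in the sense that $BA \to \ast$ is a local weak equivalence, if and
only if
\begin{itemize}
\item[(C0)] $A_{1}$ is a gerbe,
\item[(C1)] parallel $1$-cells are locally joined by a $2$-cell, and
\item[(C2)] parallel $2$-cells are locally equal.
\end{itemize}

The objects of $\Grp(U)$ are the sheaves of groups on $\C/U$, and the
$1$-cells are their isomorphisms. A $2$-cell $\alpha \Rightarrow \beta$
between isomorphisms $P \to Q$ is an element $h \in Q(U)$ such that
$\beta = c_{h}\alpha$. Vertical composition is multiplication, and the
horizontal composite of $h: \alpha \Rightarrow \beta$ with
$h': \alpha' \Rightarrow \beta'$ is
\begin{equation}\label{eq hor}
h' \ast h = h' \cdot \alpha'(h): \alpha'\alpha \Rightarrow \beta'\beta.
\end{equation}
A {\it full subpresheaf} $\F \subset \Grp$ consists of a set of objects
for each $U$, closed under restriction, with all $1$-cells and
$2$-cells between them. Any set of objects of $\Grp$ lies in a full
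subpresheaf.

A gerbe $G$ is an {\it $\F$-gerbe} if each $\tilde{G}_{x}$ is locally
isomorphic to objects of $\F$. These form a full subcategory $\FGerbe$
of $\Gerbe(\C)$. It is a union of path components: given a morphism
$u: G \to G'$, we have $\tilde{G}_{x} \cong \tilde{G}'_{u(x)}$, and
every object of $G'$ is locally isomorphic to objects $u(x)$.

Finally, suppose that $\mathcal{B}$ is a presheaf of $2$-groupoids or
is $\Grp$. A {\it cocycle} in $\mathcal{B}$ is a morphism
$K: A \to \mathcal{B}$ from a locally contractible presheaf of
$2$-groupoids. Cocycles, with the maps $A \to A'$ over $\mathcal{B}$ as
morphisms, form the category $H(\ast,\mathcal{B})$.

\section{The Grothendieck construction}

Suppose that $K: A \to \Grp$ is a cocycle. Write $K_{i}$,
$\alpha_{\ast}$ and $h_{\ast}$ for its values on an object $i$, a
$1$-cell $\alpha$ and a $2$-cell $h$.

For each $U$ there is a semidirect product groupoid with the same
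objects as $A(U)$. Its morphisms $i \to j$ are the pairs $(g,\alpha)$
with $\alpha: i \to j$ and $g \in K_{j}(U)$, and
\begin{equation*}
(g',\alpha')(g,\alpha) = (g'\alpha'_{\ast}(g),\alpha'\alpha).
\end{equation*}
Declare that $(gh_{\ast},\alpha) \sim (g,\beta)$ for each $2$-cell
$h: \alpha \Rightarrow \beta$. This is an equivalence relation, since
$K$ preserves vertical composition. It respects composition, since
(\ref{eq hor}) and the identity
$h'_{\ast}\alpha'_{\ast}(g) = \beta'_{\ast}(g)h'_{\ast}$ give
\begin{equation*}
(g'h'_{\ast},\alpha')(gh_{\ast},\alpha)
= (g'\beta'_{\ast}(g)(h' \ast h)_{\ast},\alpha'\alpha)
\sim (g',\beta')(g,\beta).
\end{equation*}
The quotient groupoids form a presheaf $EK$, which is the Grothendieck
construction $E_{A}K$ of \cite{J1}. Write $[g,\alpha]$ for the class of
$(g,\alpha)$, and define a homomorphism $\gamma_{i}: K_{i} \to (EK)_{i}$
of presheaves on $\C/U$ by $\gamma_{i}(g) = [g,1_{i}]$.

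\begin{lemma}\label{lem gerbe}
The presheaf of groupoids $EK$ is a gerbe, and each $\gamma_{i}$ is a
local isomorphism.
\end{lemma}

\begin{proof}
The path components of $EK$ are those of $A_{1}$, which is a gerbe.
Given an automorphism $[g,\alpha]$ of $i$, there is locally a $2$-cell
$h: 1_{i} \Rightarrow \alpha$ by (C1), and then
$[g,\alpha] = \gamma_{i}(gh_{\ast})$. If
$\gamma_{i}(g) = \gamma_{i}(g')$, then $g = g'h_{\ast}$ for some
$h: 1_{i} \Rightarrow 1_{i}$, and $h$ is locally the identity by (C2).
\end{proof}

A cocycle morphism $t: K \to K'$ induces a map
$[g,\alpha] \mapsto [g,t(\alpha)]$, which carries $\gamma_{i}$ to
$\gamma_{t(i)}$ and is therefore a morphism of gerbes. Hence $E$ is a
functor from $H(\ast,\Grp)$ to $\Gerbe(\C)$, and it takes $H(\ast,\F)$
into $\FGerbe$.

\begin{lemma}\label{lem pairs}
Suppose that $G$ is a gerbe. The gerbe morphisms $u: EK \to \tilde{G}$
correspond bijectively to the pairs $(f,\theta)$, where
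$f: A_{1} \to \tilde{G}$ is a map of presheaves of groupoids and
$\theta$ is a family of isomorphisms
$\theta_{i}: K_{i} \to \tilde{G}_{f(i)}$, compatible with restriction,
such that
\begin{align}
\theta_{j}\,\alpha_{\ast} &= c_{f(\alpha)}\,\theta_{i}
&& \text{for all $1$-cells $\alpha: i \to j$,} \label{eq a}\\
\theta_{j}(h_{\ast})\,f(\alpha) &= f(\beta)
&& \text{for all $2$-cells $h: \alpha \Rightarrow \beta: i \to j$.}
\label{eq b}
\end{align}
\end{lemma}

\begin{proof}
Given any map $u$, put $f(\alpha) = u[1,\alpha]$ and
$\theta_{i} = u\gamma_{i}$. The relations
\begin{equation*}
[\alpha_{\ast}(g),1_{j}][1,\alpha] = [1,\alpha][g,1_{i}],
\qquad [h_{\ast},1_{j}][1,\alpha] = [1,\beta]
\end{equation*}
give (\ref{eq a}) and (\ref{eq b}). Conversely, given $f$ and
homomorphisms $\theta_{i}$, put $u[g,\alpha] = \theta_{j}(g)f(\alpha)$.
This is well defined by (\ref{eq b}) and preserves composition by
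(\ref{eq a}). The two assignments are mutually inverse. By Lemma
\ref{lem gerbe}, $u$ is a local weak equivalence if and only if the
sheaf maps $\theta_{i}$ are isomorphisms.
\end{proof}

\section{Cocycle classification of gerbes}

For a gerbe $G$, let $R(G)$ be the presheaf of $2$-groupoids with
$R(G)_{1} = G$ and exactly one $2$-cell between any two parallel
$1$-cells. It satisfies (C0)--(C2), and a map $A \to R(G)$ is the same
thing as a map $A_{1} \to G$. The {\it canonical cocycle}
$F(G): R(G) \to \Grp$ is given by
\begin{equation*}
x \mapsto \tilde{G}_{x}, \qquad a \mapsto c_{a}, \qquad
(a \Rightarrow b) \mapsto ba^{-1}.
\end{equation*}
These formulas preserve vertical composition, and they preserve
(\ref{eq hor}) because
$(b'b)(a'a)^{-1} = (b'a'^{-1}) \cdot c_{a'}(ba^{-1})$.

Now suppose that $\F$ is a full subpresheaf of $\Grp$ and that $G$ is
an $\F$-gerbe. A {\it frame} of $G$ over $U$ is a triple
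$(x,P,\theta)$, where $x$ is an object of $G(U)$, $P$ is an object of
$\F(U)$, and $\theta: P \to \tilde{G}_{x}$ is an isomorphism. A morphism
of frames $(x,P,\theta) \to (y,Q,\tau)$ is an arbitrary morphism
$a: x \to y$ of $\tilde{G}(U)$. Frames form a presheaf of groupoids
$G^{\F}$. It is a gerbe, since $G$ is a gerbe whose objects locally
admit frames. Transporting the formulas for the canonical cocycle along
the frames gives a cocycle $\Fr(G): R(G^{\F}) \to \F$, with
\begin{equation}\label{eq fr}
(x,P,\theta) \mapsto P, \qquad a \mapsto \tau^{-1}c_{a}\theta, \qquad
(a \Rightarrow b) \mapsto \tau^{-1}(ba^{-1}).
\end{equation}
A morphism $u: G \to G'$ of $\F$-gerbes sends $(x,P,\theta)$ to the
frame $(u(x),P,\tilde{u}\theta)$, and this leaves all three values in
(\ref{eq fr}) unchanged. We therefore have a functor
\begin{equation*}
\Fr: \FGerbe \to H(\ast,\F).
\end{equation*}

\begin{lemma}\label{lem adj}
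Suppose that $K: A \to \F$ is a cocycle and that $G$ is an $\F$-gerbe.
The cocycle morphisms $K \to \Fr(G)$ correspond bijectively to the
gerbe morphisms $EK \to \tilde{G}$.
\end{lemma}

\begin{proof}
A map $A \to R(G^{\F})$ is a map $A_{1} \to G^{\F}$. It lies over $\F$
on objects exactly when it has the form
\begin{equation*}
i \mapsto (f(i),K_{i},\theta_{i}), \qquad \alpha \mapsto f(\alpha),
\end{equation*}
for a map $f: A_{1} \to \tilde{G}$ and isomorphisms
$\theta_{i}: K_{i} \to \tilde{G}_{f(i)}$ compatible with restriction.
By (\ref{eq fr}), it lies over $\F$ on $1$-cells exactly when
(\ref{eq a}) holds, and on $2$-cells exactly when (\ref{eq b}) holds.
These are the pairs $(f,\theta)$ of Lemma \ref{lem pairs}.
\end{proof}

\begin{remark}
The bijection is natural in $K$ and $G$. On the $\F$-gerbes whose
presheaves of morphisms are sheaves, $\Fr$ is therefore right adjoint
to $K \mapsto \widetilde{EK}$.
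\end{remark}

\begin{theorem}\label{thm F}
Suppose that $\F$ is a full subpresheaf of $\Grp$. The functors $E$ and
$\Fr$ induce mutually inverse bijections
\begin{equation*}
\pi_{0}H(\ast,\F) \cong \pi_{0}(\FGerbe).
\end{equation*}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem adj} to the map $EK \to \widetilde{EK}$ and to the
identity of $\Fr(G)$. This produces paths
\begin{equation*}
K \to \Fr(EK) \qquad\text{and}\qquad
E\Fr(G) \to \tilde{G} \leftarrow G. \qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thm all}
The assignments $K \mapsto EK$ and $G \mapsto F(G)$ induce mutually
inverse bijections
\begin{equation*}
\pi_{0}H(\ast,\Grp) \cong \pi_{0}\Gerbe(\C).
\end{equation*}
\end{theorem}

\begin{proof}
Suppose that $EK$ and $EK'$ lie in one path component, and choose a
full subpresheaf $\F$ in which $K$ and $K'$ take their values. That
component consists of $\F$-gerbes, so $K$ and $K'$ are joined by a path
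by Theorem \ref{thm F}. Thus $E$ is injective on path components.

For any gerbe $G$, the map $G \to \tilde{G}$ and the identities of the
sheaves $\tilde{G}_{x}$ satisfy (\ref{eq a}) and (\ref{eq b}) for the
cocycle $F(G)$. Lemma \ref{lem pairs} gives a path
$EF(G) \to \tilde{G} \leftarrow G$. Hence $E$ is bijective on path
components, and its inverse takes the class of $G$ to that of $F(G)$.
\end{proof}

\section{Homotopy classification of gerbes}

Write $[\ast,Y]$ for morphisms in the homotopy category of simplicial
presheaves on $\C$. We quote two general results, neither of which
involves gerbes.
\begin{itemize}
\item[1)]
For a simplicial presheaf $Y$, let $H(\ast,Y)$ be the category of
simplicial presheaves $X$ over $Y$ such that $X \to \ast$ is a local
weak equivalence. The canonical function
$\pi_{0}H(\ast,Y) \to [\ast,Y]$ is a bijection \cite[Thm.~2]{J2}.
\item[2)]
The nerve $B$ from $2$-groupoids to simplicial sets has a left adjoint
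$W$. The objects of $WX$ are the vertices of $X$, and the unit
$X \to BWX$ induces isomorphisms on $\pi_{0}$, $\pi_{1}$ and $\pi_{2}$
(\cite[\S 2]{MS}; see also \cite{N}).
\end{itemize}

\begin{lemma}\label{lem nerve}
Suppose that $\mathcal{B}$ is a presheaf of $2$-groupoids. The nerve
induces a bijection
$\pi_{0}H(\ast,\mathcal{B}) \cong [\ast,B\mathcal{B}]$.
\end{lemma}

\begin{proof}
Apply $W$ and $B$ in each section. If $X \to \ast$ is a local weak
equivalence, then $WX$ is locally contractible, by 2) and because $BWX$
has no homotopy groups above degree $2$. So $W$ and $B$ induce adjoint
functors between $H(\ast,B\mathcal{B})$ and $H(\ast,\mathcal{B})$.
Adjoint functors induce inverse bijections of path components, and 1)
finishes the proof.
\end{proof}

Together with Theorem \ref{thm F}, this proves the following.

\begin{corollary}\label{cor F}
For every full subpresheaf $\F$ of $\Grp$ there is a bijection
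\begin{equation*}
[\ast,B\F] \cong \pi_{0}(\FGerbe).
\end{equation*}
\end{corollary}

\begin{example}
Suppose that $G$ is a gerbe, and let $\F$ consist of the sheaves
$\tilde{G}_{x}$. The $\F$-gerbes are then the gerbes locally equivalent
to $G$. Let $G_{\ast}$ have the objects of $G$, with the $1$-cells and
$2$-cells of $\Grp$ between their automorphism sheaves. The map
$G_{\ast} \to \F$ is surjective on objects and an isomorphism on
morphism groupoids, so these gerbes are classified by
$[\ast,BG_{\ast}]$. This is \cite[Cor.~25]{J1}, and is Breen's theorem
when $G$ is a sheaf of groups.
\end{example}

It remains to treat bands, and we begin by recalling the definitions.
Let $\pi\F$ be the presheaf of groupoids obtained from $\F$ by
identifying $1$-cells which are joined by a $2$-cell. Let $\St$ be a
functorial stack completion, that is, a fibrant replacement for
presheaves of groupoids. The nerve of a stack is a fibrant simplicial
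presheaf, its presheaves of morphisms are sheaves, and a local weak
equivalence of stacks is an equivalence in each section (\cite{H},
\cite[Ch.~9]{J3}). Put $S = \St(\pi\F)$, and let $p: \F \to S$ be the
canonical map. A {\it band} is a global section $L$ of the objects of
$S$.

Say that a full subpresheaf $\F' \supset \F$ is an {\it enlargement} if
its objects are locally isomorphic to objects of $\F$. In that case
$\pi\F \to \pi\F'$ is fully faithful and locally essentially
surjective, so $S \to \St(\pi\F')$ is an equivalence in each section.
Enlargements are directed under union. Hence, for a sheaf of groups $P$
on $\C/U$ which is locally isomorphic to objects of $\F$, the set
\begin{equation*}
\Iso(P,L) = \hom_{\St(\pi\F')(U)}(p(P),L\vert_{U})
\end{equation*}
is canonically independent of the enlargement $\F'$ containing $P$. For
$\nu \in \Iso(P,L)$ and an isomorphism $\alpha: Q \to P$, abbreviate
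$\nu \cdot p(\alpha)$ to $\nu\alpha$. Observe that $\nu c_{g} = \nu$
for all $g \in P(U)$.

An {\it $L$-gerbe} is an $\F$-gerbe $G$ together with elements
$\mu_{x} \in \Iso(\tilde{G}_{x},L)$, compatible with restriction, such
that $\mu_{y}c_{a} = \mu_{x}$ for all $a: x \to y$ in $G$. A morphism
$(G,\mu) \to (G',\mu')$ is a gerbe morphism $u$ such that
$\mu'_{u(x)}\tilde{u} = \mu_{x}$ for all $x$. The equation
$\mu_{y}c_{a} = \mu_{x}$ can be checked locally, so it also holds for
morphisms $a$ of $\tilde{G}$. Thus $G \to \tilde{G}$ is a morphism of
$L$-gerbes.

The resulting category $\LGerbe$ is the directed union of the full
subcategories $\Gerbe(\F')/L$ of \cite{J1}, which consist of the
$L$-gerbes with all $\tilde{G}_{x}$ in a given enlargement $\F'$.
Therefore
\begin{equation*}
\pi_{0}(\LGerbe) = \varinjlim_{\F'}\ \pi_{0}(\Gerbe(\F')/L).
\end{equation*}
This is Giraud's invariant $H^{2}(\C,L)$, in the form used in
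\cite{J1}.

Finally, put $p/L = \F \times_{S} (S/L)$. Its objects are the pairs
$(P,\nu)$ with $P$ in $\F$ and $\nu \in \Iso(P,L)$. Its $1$-cells
$(P,\nu) \to (P',\nu')$ are the isomorphisms $\alpha$ with
$\nu'\alpha = \nu$, and its $2$-cells are those of $\F$. The functor
$B$ preserves pullbacks, and $B(S/L) \to BS$ is the path fibration of
the fibrant object $BS$ at $L$. So $B(p/L)$ is the homotopy fibre
$F_{L}$ of $B\F \to BS$ over $L$.

\begin{theorem}\label{thm L}
Suppose that $L$ is a band. The functors $E$ and $\Fr$ induce mutually
inverse bijections
\begin{equation*}
\pi_{0}H(\ast,p/L) \cong \pi_{0}(\LGerbe).
\end{equation*}
\end{theorem}

\begin{proof}
A cocycle in $p/L$ is a cocycle $K$ in $\F$ together with elements
$\nu_{i} \in \Iso(K_{i},L)$, compatible with restriction, such that
$\nu_{j}\alpha_{\ast} = \nu_{i}$ for all $\alpha: i \to j$. Use
$\gamma_{i}$ to identify $K_{i}$ with the automorphism sheaf of $i$ in
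$EK$. Conjugation by $[g,\alpha]$ is then $c_{g}\alpha_{\ast}$, and
$\nu_{j}c_{g}\alpha_{\ast} = \nu_{i}$. So $(EK,\nu)$ is an $L$-gerbe.

If $(G,\mu)$ is an $L$-gerbe, then
$(x,P,\theta) \mapsto (P,\mu_{x}\theta)$ lifts $\Fr(G)$ to a cocycle in
$p/L$, since $(\mu_{y}\tau)(\tau^{-1}c_{a}\theta) = \mu_{x}\theta$.
Both constructions are functorial.

A pair $(f,\theta)$ as in Lemma \ref{lem pairs} defines a morphism of
$L$-gerbes $EK \to \tilde{G}$ if and only if
\begin{equation*}
\mu_{f(i)}\theta_{i} = \nu_{i} \qquad \text{for all $i$.}
\end{equation*}
This is also the condition for the corresponding morphism
$K \to \Fr(G)$ to lie over $p/L$. The bijection of Lemma \ref{lem adj}
therefore restricts to these morphisms, and so the two paths in the
proof of Theorem \ref{thm F} lie in $H(\ast,p/L)$ and $\LGerbe$
respectively.
\end{proof}

Lemma \ref{lem nerve}, applied to $p/L$, now gives the last of the
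three classifications.

\begin{corollary}\label{cor L}
For every band $L$ there are bijections
\begin{equation*}
[\ast,F_{L}] \cong \pi_{0}H(\ast,p/L) \cong
\varinjlim_{\F'}\ \pi_{0}(\Gerbe(\F')/L) = H^{2}(\C,L).
\end{equation*}
\end{corollary}

\begin{thebibliography}{NSS}

\bibitem[Br1]{Br1}
L.~Breen, \emph{Bitorseurs et cohomologie non ab\'elienne}, The
Grothendieck Festschrift, Vol.~I, Progr. Math. 86, Birkh\"auser, 1990,
401--476.

\bibitem[Br2]{Br2}
L.~Breen, \emph{On the classification of $2$-gerbes and $2$-stacks},
Ast\'erisque 225 (1994).

\bibitem[BC]{BC}
M.~Bullejos and A.M.~Cegarra, \emph{On the geometry of $2$-categories
and their classifying spaces}, $K$-Theory 29 (2003), 211--229.

\bibitem[D]{D}
J.W.~Duskin, \emph{Non-abelian cohomology in a topos}, Repr. Theory
Appl. Categ. 23 (2013), 1--165.

\bibitem[Gi]{Gi}
J.~Giraud, \emph{Cohomologie non ab\'elienne}, Grundlehren Math. Wiss.
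179, Springer, 1971.

\bibitem[H]{H}
S.~Hollander, \emph{A homotopy theory for stacks}, Israel J. Math. 163
(2008), 93--124.

\bibitem[J1]{J1}
J.F.~Jardine, \emph{Homotopy classification of gerbes}, Publ. Mat. 54
(2010), 83--111. Numbering and comparisons refer to the 2006 version,
arXiv:math/0605200.

\bibitem[J2]{J2}
J.F.~Jardine, \emph{Cocycle categories}, Algebraic Topology, Abel Symp.
4, Springer, 2009, 185--218. Numbering refers to arXiv:math/0605198.

\bibitem[J3]{J3}
J.F.~Jardine, \emph{Local Homotopy Theory}, Springer Monogr. Math.,
Springer, 2015.

\bibitem[MS]{MS}
I.~Moerdijk and J.-A.~Svensson, \emph{Algebraic classification of
equivariant homotopy $2$-types, I}, J. Pure Appl. Algebra 89 (1993),
187--216.

\bibitem[NSS]{NSS}
T.~Nikolaus, U.~Schreiber and D.~Stevenson, \emph{Principal
$\infty$-bundles: general theory}, J. Homotopy Relat. Struct. 10
(2015), 749--801; arXiv:1207.0248.

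\bibitem[N]{N}
B.~Noohi, \emph{Notes on $2$-groupoids, $2$-groups and crossed
modules}, Homology Homotopy Appl. 9 (2007), 75--106;
arXiv:math/0512106.

\bibitem[W]{W}
M.~Wendt, \emph{Classifying spaces and fibrations of simplicial
sheaves}, J. Homotopy Relat. Struct. 6 (2011), 1--38; arXiv:1009.2930.

\end{thebibliography}

\end{document}
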